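\documentclass[11pt]{article}
\usepackage{amssymb,latexsym}
\usepackage{amsmath}

\title{ \large {\bf A short proof of the finite basis theorem \\ for identities with involution.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Par}{\mathrm{par}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fr}{\mathfrak{F}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Sviridova on associative algebras with involution over an arbitrary field of characteristic zero. Every non-zero ideal of $*$-identities comes from the Grassmann $\mathbb{Z}_4$-envelope of a finite dimensional algebra, and every ideal of $*$-identities has a finite basis. The hard step, representability of finitely generated algebras, is proved from three lemmas on alternating polynomials. We do not use the Kemer index, basic algebras, the Phoenix property, identities with forms, or a classification of simple algebras with involution. Kemer's theorems on representability and finite bases are not assumed.
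\bigskip
\end{abstract}

\section*{Introduction}

Specht \cite{Specht} asked whether the identities of an associative algebra over a field of characteristic zero always follow from finitely many of them. Kemer \cite{Kem1} showed that they do. He first passed, by means of the Grassmann envelope, to a finitely generated PI-superalgebra. Then he proved that such a superalgebra has the identities of a finite dimensional one. This representability theorem carries nearly all of the difficulty.

The method was later extended to graded algebras \cite{AB}, \cite{Svi1}, to Hopf actions \cite{Kar}, and to finitely generated algebras with involution \cite{Svi2}. Sviridova \cite{Svi4} solved the Specht problem for identities with involution, using a representability theorem for $\mathbb{Z}_4$-graded algebras with involution which occupies a separate paper \cite{Svi3}. Aljadeff, Giambruno and Karasik \cite{AGK} gave a solution in terms of superinvolutions. See \cite{Dren} for a recent survey, and \cite{AKK}, \cite{AGPR} for modern accounts of Kemer's method.

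Our purpose is to prove the classification theorem and the finite basis theorem of \cite{Svi4} (Theorems \ref{class} and \ref{specht}) by a much shorter argument, which includes the proof of representability (Theorem \ref{repr}).

The usual proof of representability, summarized in nine steps in \cite[Section 2]{AKK}, runs as follows. One attaches to a T-ideal $\Gamma$ its Kemer index and its Kemer polynomials. One decomposes finite dimensional algebras into basic ones and computes their indices. One finds a finite dimensional algebra with the same Kemer polynomials as $\Gamma$ and deduces the Phoenix property. Finally one constructs another algebra, which satisfies $\Gamma$ and on which the Kemer polynomials survive. With a grading and an involution, \cite{Svi3} also needs a list of the simple algebras and special bases in them.

We argue instead by induction on the size of finite dimensional algebras whose common identities lie in $\Gamma$. One trace argument gives a representable ideal $\Delta \subseteq \Gamma$ which contains all sufficiently alternating polynomials of $\Gamma$ (Lemma \ref{trace}). From an algebra with identities $\Delta$ we write down two ideals $P$ and $Q$ such that
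\[
\Gamma = P \cap (\Gamma + Q).
\]
Here $P$ is representable by its definition, and $Q$ comes from smaller algebras (Lemma \ref{split}). The induction then applies to $\Gamma+Q$. No invariant of $\Gamma$ is defined, and no algebra is required to be minimal. This splitting is the new step, and it makes the constructions listed above unnecessary. The grading and the involution are treated as a group of operators, and in the alternating sets the variables take arbitrary values. So these structures add almost nothing to the proof.

The other ideas are borrowed. Absorption of traces by alternating polynomials is due to Razmyslov \cite{Razm}, Kemer \cite{Kem1} and Zubrilin \cite{Zubr}. We use it in the form given by Procesi \cite{Proc}. Factoring out an ideal closed under traces is also standard \cite{AKK}, \cite{BRV}. Lemma \ref{alt} is a version of the first and second lemmas of Kemer. Its use of mixed substitutions follows \cite{Kem1}, \cite{BRV}, and the density theorem has been used to build alternating polynomials for algebras with operators by Gordienko \cite{Gord}, after Razmyslov. Truncated free products appear throughout Kemer's theory (see \cite{Svi3}, \cite{Proc}). Section 2 and Section 5 are compressed forms of Kemer's arguments, as adapted to the $\mathbb{Z}_4$-envelope in \cite{Svi4}.

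Throughout, $F$ is a field of characteristic zero. Algebras are associative and need not have a unit, and involutions are $F$-linear. A PI-algebra is an algebra with a non-zero ordinary identity. Section 1 contains the definitions, the classical results that we quote, and three preparatory lemmas. Section 2 reduces the problem to finitely generated algebras. Section 3 is the core of the paper. The theorems are deduced in Sections 4 and 5.

\section{Identities with involution and $G$-identities.}

Let $G$ be a finite group with a fixed homomorphism $G \to \{\pm 1\}$. A {\it $G$-algebra} is an algebra with a linear right action $a \mapsto a^g$ of $G$, where the elements of sign $1$ act by automorphisms and the others by anti-automorphisms. Homomorphisms of $G$-algebras commute with $G$. A {\it $G$-ideal} or {\it $G$-subalgebra} is one invariant under $G$.

Let $X=\{x_1,x_2,\dots\}$. The free $G$-algebra $\Fr$ is the free non-unitary algebra on the letters $x^g$ ($x \in X$, $g \in G$). We call its elements polynomials, and write $\Fr_m$ for the $G$-subalgebra generated by $x_1,\dots,x_m$. A {\it T-ideal} is a $G$-ideal of $\Fr$ invariant under all its endomorphisms. The T-ideals are exactly the ideals $\Id(A)$ of identities of $G$-algebras $A$. For a T-ideal $\Gamma$, the span of its values on $A$ is a $G$-ideal $\Gamma(A)$.

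Algebras with involution correspond to the group $G=\{1,*\}$ with $*$ of sign $-1$. In this case we speak of {\it $*$T-ideals} and write $\Id^*(A)$.

\begin{definition}
A T-ideal is representable if it equals $\Id(A)$ for a $G$-algebra $A$ of finite dimension over $F$.
\end{definition}

Direct products show that finite intersections of representable T-ideals are representable. A polynomial is {\it multilinear} if, for each of its variables $x$, each monomial contains exactly one letter of the form $x^g$. In characteristic zero a T-ideal is spanned by the polynomials obtained from its multilinear elements by identifying variables. In particular, let $M$ be a $G$-algebra over a commutative unitary $F$-algebra $T$, with $G$ acting $T$-linearly, and let $A$ be a $G$-subalgebra of $M$ over $F$. Then
\begin{equation} \label{scal}
M=TA \quad \mbox{implies} \quad \Id(M)=\Id(A).
\end{equation}

Besides textbook algebra we use the following classical results. The last three concern ordinary algebras.

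\begin{itemize}
\item[(A)] (Taft \cite{Taft}.) A finite dimensional $G$-algebra is a direct sum $S \oplus J$ of a semisimple $G$-subalgebra $S$ and the Jacobson radical $J$.

\item[(B)] (Amitsur \cite{Am}; Regev \cite{Reg}.) An algebra with a non-zero $*$-identity is a PI-algebra. The tensor product of two PI-algebras is a PI-algebra.

\item[(C)] (Amitsur and Regev \cite{AR}.) For a PI-algebra $L$ there is a number $k$ with the following property. For every $n$, the partitions $\lambda$ which occur in the $\Sym_n$-module of multilinear polynomials of degree $n$ modulo the identities of $L$ satisfy $\lambda_{k+1} \le k$.

\item[(D)] (Shirshov \cite{Shir}.) A finitely generated PI-algebra has a finite subset $V$ such that, for some $h$, it is spanned by the products $v_1^{n_1} \cdots v_j^{n_j}$ with $j \le h$ and $v_i \in V$.

\item[(E)] A finitely generated PI-algebra satisfies all identities of some matrix algebra $M_n(F)$. This is the standard consequence of the nilpotency of the radical \cite{Razm}, \cite{Kem0}, \cite{Braun} and Lewin's theorem \cite{Lew}. It is also the starting point of the usual proof; see \cite[Section 3]{AKK}.
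\end{itemize}

A finite dimensional semisimple $G$-algebra $S$ is the direct sum of its minimal $G$-ideals, which we call its {\it components}. Their units are fixed by $G$. We allow $S=0$.

For $Y \subseteq X$ let $S\langle Y \rangle$ be the free product of $S$ and the free $G$-algebra on $Y$, taken as non-unitary algebras. It is a $G$-algebra, graded by the degree in each variable. Its elements can be evaluated in any $G$-algebra containing $S$. It is spanned by products of letters and elements of $S$, and T-ideals admit the substitution of such a product of new letters for a variable. Hence, for any T-ideal $\Gamma$,
\begin{equation} \label{span}
\Gamma(S\langle Y \rangle)=\mathrm{Span}_F\{ f(u_1,\dots,u_n) \ | \ f \in \Gamma \mbox{ multilinear}, \ u_i \in Y \cup S \}.
\end{equation}
This ideal is homogeneous in each variable and invariant under substitutions for the variables. For $r \ge 0$ let $U(S,r,n)$ be the quotient of $S\langle x_1,\dots,x_r \rangle$ by the span of all monomials of degree greater than $n$. It is a finite dimensional $G$-algebra.

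\begin{lemma} \label{start}
If a finitely generated $G$-algebra $W$ is a PI-algebra, then $\Id(W)$ contains a representable T-ideal.
\end{lemma}
\noindent {\bf Proof.}
As $G$ is finite, $W$ is finitely generated as an ordinary algebra. Choose $n$ by (E). Let $g \in G$ act on $M_n(F)$ identically or by transposition, according to its sign. The functions $a: G \to M_n(F)$ form a $G$-algebra $A$ with pointwise product and action $a^g(h)=a(gh)^g$. The matrices $a^g(1)$, $g \in G$, can be chosen independently. So any $f \in \Id(A)$, read as an ordinary polynomial in the letters $x^g$, is an identity of $M_n(F)$. Therefore $f$ vanishes on $W$.
\hfill $\Box$

\begin{lemma} \label{field}
Let $A$ be a $G$-algebra of finite dimension over a field $K \supseteq F$. Then the ideal $\Id(A)$ of its identities over $F$ is representable.
\end{lemma}
\noindent {\bf Proof.}
Let $J$ be the radical of $A$, with $J^{n+1}=0$. Extend a $K$-basis $c_1,\dots,c_r$ of $J$ to a basis of $A$. The trace form of the regular representation of $A/J$ has a non-zero discriminant in the induced basis. Let $\Lambda \subseteq K$ be the unitary $F$-algebra generated by the inverse of this discriminant and by the structure constants of the product and of the action. Let $A'$ and $J'$ be the $\Lambda$-spans of the bases of $A$ and $J$.

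Fix a maximal ideal $\mathfrak{m}$ of $\Lambda$. The $G$-algebras $A_k=A'/\mathfrak{m}^k A'$ are finite dimensional over $F$. By (\ref{scal}) and Krull's intersection theorem, $\Id(A)=\bigcap_k \Id(A_k)$. The algebra $S=A'/(J'+\mathfrak{m}A')$ has a non-degenerate trace form over $\Lambda/\mathfrak{m}$. So it is semisimple, and it is the quotient of every $A_k$ by its radical. By (A) it lifts to $A_k$.

This lifting and the rule $x_i \mapsto c_i$ define a homomorphism $\varphi_k: U \to A_k$, where $U=U(S,r,n)$. Its image spans $A_k$ over $\Lambda$ modulo $\mathfrak{m}A_k$, and hence spans $A_k$, because $\mathfrak{m}^k A_k=0$. By (\ref{scal}), $\Id(A_k)=\Id(U/\ker \varphi_k)$. Thus $\Id(A)=\Id(U/\bigcap_k \ker \varphi_k)$.
\hfill $\Box$

\begin{lemma} \label{module}
Let $M$ be a $G$-algebra over a finitely generated commutative unitary $F$-algebra $T$. If $M$ is a finitely generated $T$-module, then $\Id(M)$ is representable.
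\end{lemma}
\noindent {\bf Proof.}
Take a primary decomposition $0=\bigcap_i N_i$ in the $T$-module $M$, where $N_i$ is $\mathfrak{p}_i$-primary, and choose $n$ with $\mathfrak{p}_i^n M \subseteq N_i$ for all $i$. Put $T_i=T_{\mathfrak{p}_i}/\mathfrak{p}_i^n T_{\mathfrak{p}_i}$ and $M_i=M \otimes_T T_i$. The kernel of $M \to M_i$ lies in $N_i$, so $M$ embeds in the finite product $\prod_i M_i$. By (\ref{scal}), $\Id(M)=\bigcap_i \Id(M_i)$. Lift a transcendence basis of the residue field of the local Artinian ring $T_i$. The lifted elements generate a subfield over which $T_i$, and so $M_i$, is finite dimensional. Now apply Lemma \ref{field}.
\hfill $\Box$

\section{The Grassmann $\mathbb{Z}_4$-envelope.}

Write $\mathbb{Z}_4=\mathbb{Z}/4\mathbb{Z}$. Let $E$ be the unitary Grassmann algebra of countable rank. For $\theta \in \mathbb{Z}_4$ let $E_\theta$ be the span of the monomials of length congruent to $\theta$. The involution of $E$ which fixes the generators acts as $1$ on $E_{\bar 0} \oplus E_{\bar 1}$ and as $-1$ on $E_{\bar 2} \oplus E_{\bar 3}$. An involution of a graded algebra is {\it graded} if it preserves each homogeneous part.

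\begin{definition}[\cite{Svi4}]
Let $A$ be a $\mathbb{Z}_4$-graded algebra with graded involution. Its Grassmann $\mathbb{Z}_4$-envelope is $E_4(A)=\bigoplus_{\theta} A_\theta \otimes E_\theta$, with the involution $(a \otimes \gamma)^*=a^* \otimes \gamma^*$.
\end{definition}

In the rest of this section we assume that $F$ contains $\iota=\sqrt{-1}$, and we take $G=\mathbb{Z}_4 \times \{1,*\}$. A $\mathbb{Z}_4$-graded algebra with graded involution is then the same thing as a $G$-algebra: the generator of $\mathbb{Z}_4$ is the automorphism which acts on $A_\theta$ as $\iota^\theta$.

\begin{lemma} \label{env}
If $\Id(A) \subseteq \Id(B)$, then $\Id^*(E_4(A)) \subseteq \Id^*(E_4(B))$.
\end{lemma}
\noindent {\bf Proof.}
Let $f$ be a multilinear $*$-polynomial, and let $\vec\theta=(\theta_1,\dots,\theta_n)$. For $a_i \in A_{\theta_i}$ and $\gamma_i \in E_{\theta_i}$ we have
\[
f(a_1 \otimes \gamma_1,\dots,a_n \otimes \gamma_n)=f_{\vec\theta}(a_1,\dots,a_n) \otimes \gamma_1 \cdots \gamma_n,
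\]
where $f_{\vec\theta}$ is obtained from $f$ by changes of sign depending only on $\vec\theta$. So $f$ vanishes on $E_4(A)$ if and only if every $f_{\vec\theta}$ vanishes on $A_{\theta_1} \times \dots \times A_{\theta_n}$. These conditions are identities of the $G$-algebra $A$, since the projections onto the $A_\theta$ are linear combinations of elements of $G$.
\hfill $\Box$

\medskip
The same formula shows that the identities of $E_4(A)$ do not change if $E$ is taken without a unit.

\begin{lemma} \label{super}
Every non-zero $*$T-ideal $\Gamma$ equals $\Id^*(E_4(W))$ for a finitely generated $G$-algebra $W$ which is a PI-algebra.
\end{lemma}
\noindent {\bf Proof.}
Let $L$ be the quotient of the free algebra with involution by $\Gamma$. Let $D=L \otimes E$, with the grading $D_\theta=L \otimes E_\theta$ and the product involution. Both are PI-algebras by (B). Take $k$ from (C) for $L$, and put
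\[
m=4k, \qquad W=\Fr_m/(\Fr_m \cap \Id(D)), \qquad \Gamma'=\Id^*(E_4(W)).
\]
The algebra $E_4(E)$ is commutative and its involution is trivial. So $E_4(D)=L \otimes E_4(E)$ satisfies $\Gamma$, and $\Gamma \subseteq \Gamma'$ by Lemma \ref{env}.

Suppose that $\Gamma' \ne \Gamma$. Split the variables into symmetric and skew-symmetric parts. For some $p \le n$ the two ideals then differ on the space of multilinear polynomials in $v_1,\dots,v_n$, where $v_i=x_i+x_i^*$ for $i \le p$ and $v_i=x_i-x_i^*$ for $i>p$. In this space choose an irreducible $(\Sym_p \times \Sym_{n-p})$-module $M \subseteq \Gamma'$ with $M \cap \Gamma=0$. It occurs in the restriction of the module described in (C). By the branching rule, each of its two Young diagrams has at most $k$ cells in row $k+1$.

Cut each diagram into its first $k$ rows and the at most $k$ columns of the remainder. By Pieri's rules, $M$ occurs in the module induced from the trivial characters for these rows and the sign characters for these columns. Frobenius reciprocity gives $0 \ne f \in M$ and a partition of $\{1,\dots,n\}$ into at most $m$ blocks, such that $f$ is symmetric or alternating in each block. No block meets both $\{1,\dots,p\}$ and its complement.

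Choose monomials $\gamma_1,\dots,\gamma_n \in E$ in disjoint sets of generators, of length $4$ on the symmetric blocks and of length $1$ on the alternating ones. For a block $Z$ put $a_Z=\sum_{j \in Z} \bar v_j \otimes \gamma_j \in D$, where $\bar v_j$ is the image of $v_j$ in $L$. These elements generate a $G$-subalgebra $D'$ which is a quotient of $W$. By Lemma \ref{env}, $f$ vanishes on $E_4(D')$. For $i \in Z$ substitute for $v_i$ the element $a_Z \otimes \gamma_i$, which has the same symmetry under $*$. The value of $f$ is
\[
\sum_\pi f(\bar v_{\pi(1)},\dots,\bar v_{\pi(n)}) \otimes \gamma_{\pi(1)} \cdots \gamma_{\pi(n)} \otimes \gamma_1 \cdots \gamma_n,
\]
where $\pi$ runs over the maps sending each block into itself. Since $\gamma_j^2=0$, only permutations contribute. A permutation changes the first two factors by the same sign. So the value is a positive multiple of $f(\bar v_1,\dots,\bar v_n) \otimes \gamma_1 \cdots \gamma_n \otimes \gamma_1 \cdots \gamma_n$. This is non-zero because $f \notin \Gamma$, a contradiction.
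\hfill $\Box$

\section{Alternating polynomials.}

The group $G$ is again arbitrary. For a finite dimensional $G$-algebra $A$ with radical $J$ put $\Par(A)=(d,s)$, where $d=\dim A/J$ and $s \ge 0$ is the least integer with $J^{s+1}=0$. These pairs are ordered lexicographically.

\begin{definition}
A multilinear polynomial is $(d,s,\mu)$-alternating if it is alternating in each of $s+\mu$ disjoint sets of its variables: $s$ big sets of size $d+1$, and $\mu \ge 1$ small sets of size $d$.
\end{definition}

Such a polynomial may have further variables. A permutation $\sigma$ of the variables replaces each letter $x^g$ by $\sigma(x)^g$.

\begin{lemma} \label{trace}
Let $W$ be a finitely generated $G$-algebra and $\Gamma=\Id(W)$. Suppose that $\Gamma \supseteq \Id(A_1 \times \dots \times A_k)$, where the $A_i$ are finite dimensional and $\Par(A_i) \le (d,s)$. Then, for some $\mu$, there is a representable T-ideal $\Delta \subseteq \Gamma$ which contains all $(d,s,\mu)$-alternating polynomials of $\Gamma$.
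\end{lemma}
\noindent {\bf Proof.}
Let $J_i$ be the radical of $A_i$, and let $d_i=\dim A_i/J_i$. Choose $\mu$ with $J_i^\mu=0$ for all $i$. Let $H$ be the set of $(d,s,\mu)$-alternating polynomials of $\Gamma$.

Let $W$ have $m$ generators, and put $A=\prod_i A_i$. Take a polynomial ring $K$ over $F$ in $m \dim A$ indeterminates, and let $R \subseteq A \otimes K$ be the $G$-subalgebra over $F$ generated by $m$ generic elements. Then $R \cong \Fr_m/(\Fr_m \cap \Id(A))$, so $R$ maps onto $W$. Let $N$ be the span of the values of $H$ on $R$. It is a $G$-ideal, since $H$ is closed under $G$ and under multiplication by new variables. It maps to zero in $W$. Therefore $\Delta=\Id(R/N)$ satisfies $H \subseteq \Delta \subseteq \Gamma$. It remains to show that $\Delta$ is representable.

Regard $A \otimes K=\prod_i (A_i \otimes K)$ as an algebra over $K^k$. For $a \in A \otimes K$ let $\tau_i(a)$ be the trace of left multiplication by $a$ on $(A_i/J_i) \otimes K$, and put $\tau(a)=(\tau_1(a),\dots,\tau_k(a))$. Take $f \in H$, with a small set $x_1,\dots,x_d$ written first. We claim that on $A \otimes K$
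\begin{equation} \label{absorb}
\tau(x) f(x_1,\dots,x_d,\dots)=\sum_{j=1}^d f(x_1,\dots,x x_j,\dots,x_d,\dots).
\end{equation}
By multilinearity it is enough to check this on each $A_i$. Use a basis of $A_i$ which extends a basis of $J_i$. In a non-zero evaluation of $f$ on this basis, every alternating set of size greater than $d_i$ receives an element of $J_i$. If $d_i<d$, the $\mu$ small sets force $f$ to vanish on $A_i$. If $d_i=d$ and $\Par(A_i)<(d,s)$, the $s$ big sets do the same. Finally let $\Par(A_i)=(d,s)$. The big sets take $s$ elements of $J_i$, so $f$ vanishes when one of $x_1,\dots,x_d$ lies in $J_i$. In these variables $f$ is therefore an alternating $d$-linear function on the $d$-dimensional space $A_i/J_i$. For such a function (\ref{absorb}) is the usual formula for the trace.

The right side of (\ref{absorb}) again belongs to $H$. Hence $\tau(a)N \subseteq N$ for all $a \in R$.

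For $a \in R$ let $\chi_a \in K^k[t]$ have as its $i$-th coordinate $t^{d-d_i}$ times the characteristic polynomial of left multiplication by $a$ on $(A_i/J_i) \otimes K$. It is monic of degree $d$. By Newton's formulas its coefficients lie in $F[\tau(a),\dots,\tau(a^d)]$. The Cayley--Hamilton theorem gives $\chi_a(a)a \in \prod_i (J_i \otimes K)$, so $(\chi_a(a)a)^\mu=0$.

Take a finite set $V \subseteq R$ as in (D). Let $T \subseteq K^k$ be the unitary $F$-algebra generated by the $\tau(v^j)$ with $v \in V$ and $1 \le j \le d$. Every $v \in V$ is integral over $T$, so $TR$ is a finitely generated $T$-module. Since $TN=N$, the space $N$ is a $G$-ideal of the $T$-algebra $TR$. By (\ref{scal}), $\Delta=\Id(TR/N)$, and this ideal is representable by Lemma \ref{module}.
\hfill $\Box$

\medskip
The next lemma produces alternating polynomials.

\begin{lemma} \label{alt}
Let $F$ be algebraically closed. Let $B$ be a $G$-algebra, and $S \subseteq B$ a semisimple $G$-subalgebra of finite dimension $d$ with components $C_1,\dots,C_q$. Consider
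\[
w(x_1,\dots,x_r)=f(x_1,\dots,x_r,a_1,\dots,a_l) \in S\langle X \rangle,
\]
where $f$ is multilinear, each $a_j$ lies in a component, and each component contains some $a_j$. Suppose that $w$ is not identically zero on $B$, but vanishes whenever one of its $r$ arguments lies in $S$.

Let $\Gamma$ be a T-ideal with $w \in \Gamma(S\langle X \rangle)$. Then for every $\nu \ge 1$ the ideal $\Gamma$ contains a $(d,r,\nu)$-alternating polynomial which is not an identity of $B$.
\end{lemma}
\noindent {\bf Proof.}
Let $e_k$ be the unit of $C_k$, and put $e_0=1-e_1-\dots-e_q$, where $1$ is a formally adjoined unit. By linearity there are $\varepsilon,\varepsilon_i,\varepsilon'_i \in \{e_0,\dots,e_q\}$ and $c_i \in \varepsilon_i B \varepsilon'_i$ such that $\varepsilon \, w(c_1,\dots,c_r) \ne 0$. Call an index $i$ {\it mixed} if $\varepsilon_i \ne \varepsilon'_i$. In the expression
\begin{equation} \label{frame}
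\varepsilon \, w(\varepsilon_1 x_1 \varepsilon'_1,\dots,\varepsilon_r x_r \varepsilon'_r)
\end{equation}
mark the first factor $\varepsilon$, and also $\varepsilon_i$ and $\varepsilon'_i$ for all mixed $i$.

Each $e_k$ with $k \ge 1$ occurs as a marked factor. Indeed, suppose that it does not occur at a mixed index. Then it commutes with all $c_i$, hence with all $c_i^g$, and it commutes with $S$. Every monomial of $w$ has a factor from $C_k$. So $w(c_1,\dots,c_r)=e_k w(c_1,\dots,c_r)$, and this forces $\varepsilon=e_k$.

Let $b_1,\dots,b_d$ be the union of bases of the components. The operators $x \mapsto a x^g a'$, with $a,a' \in C_k$ and $g \in G$, span a subalgebra of $\mathrm{End}_F(C_k)$ whose invariant subspaces are the $G$-ideals of $C_k$. By Burnside's theorem it is the whole of $\mathrm{End}_F(C_k)$. These operators annihilate the other components. So for $b_j \in C_k$ there is a sum $p_j(x)$ of such terms $a x^g a'$ with
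\[
p_j(b_j)=e_k, \qquad p_j(b_{j'})=0 \quad (j' \ne j).
\]

Take new variables $x_{ij}$, where $1 \le i \le r+\nu$ and $1 \le j \le d$. Let $t_k$ be the product, in any order, of the $p_j(x_{ij})$ over all $i$ and all $j$ with $b_j \in C_k$. Note that $t_k=e_k t_k e_k$. For each $k \ge 1$ replace one marked factor $e_k$ in (\ref{frame}) by $t_k$. The result is a multilinear element $h \in \Gamma(S\langle X \rangle)$. Let $\mathcal{A}$ denote alternation over all the sets
\[
\{x_i,x_{i1},\dots,x_{id}\} \quad (i \le r), \qquad \{x_{i1},\dots,x_{id}\} \quad (i>r).
\]
We evaluate $\mathcal{A}(h)$ at $x_i=c_i$, $x_{ij}=b_j$, one permutation at a time.

Suppose that the permutation moves some $x_i$. The position of $x_i$ then receives an element $b \in S$. If $i$ is mixed, the $i$-th argument of $w$ has the factor $\varepsilon_i b \varepsilon'_i=0$. If $i$ is not mixed, nothing was inserted in this argument, and it equals $\varepsilon_i b \varepsilon_i \in S$. In both cases the term is zero. Any other non-identity permutation produces a factor $p_j(b_{j'})=0$. The identity permutation sends each $t_k$ to $e_k$. Thus the value of $\mathcal{A}(h)$ is $\varepsilon \, w(c_1,\dots,c_r) \ne 0$.

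By (\ref{span}), $h$ is a sum of terms $f'(\vec x,\vec a)$, where $f' \in \Gamma$ is multilinear, $\vec x$ lists the variables of $h$ once each, and $\vec a$ is a list of elements of $S$. For at least one of these terms, $\mathcal{A}(f')$ does not vanish on $B$. This is the required polynomial.
\hfill $\Box$

\medskip
We come to the main step.

\begin{lemma} \label{split}
Let $F$ be algebraically closed, and let $\Gamma$ be a T-ideal. Suppose that a representable T-ideal $\Delta$ contains all $(d,s,\mu)$-alternating polynomials of $\Gamma$. Then there are T-ideals $P$ and $Q$ with $P \cap Q \subseteq \Delta$, such that $P$ is representable and contains $\Gamma$, and $Q$ is a finite intersection of ideals $\Id(U)$ of finite dimensional $G$-algebras with $\Par(U)<(d,s)$.
\end{lemma}
\noindent {\bf Proof.}
Write $\Delta=\Id(B)$, where $B=S_0 \oplus J$ as in (A) and $J^{n+1}=0$. Consider the finitely many algebras $U=U(S,r,r)$, where $S$ is a sum of components of $S_0$, possibly zero, and $0 \le r \le n$. Note that $\Par(U)=(\dim S,r)$. Put
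\[
P=\bigcap_{U} \Id\bigl(U/\Gamma(U)\bigr), \qquad Q=\bigcap_{\Par(U)<(d,s)} \Id(U).
\]
An empty intersection means $\Fr$. Only the inclusion $P \cap Q \subseteq \Delta$ needs proof.

Suppose that a multilinear $f \in P \cap Q$ does not vanish on $B$. Among its non-zero evaluations with every argument in $J$ or in a component of $S_0$, choose one with the least number $r$ of arguments in $J$. Then $r \le n$. Number the variables so that these arguments come first. Let $a_1,\dots,a_l$ be the other arguments, and let $S$ be the sum of the components which contain them. Put
\[
w=f(x_1,\dots,x_r,a_1,\dots,a_l), \qquad U=U(S,r,r).
\]
The element $w$ does not vanish on $B$. By linearity and the minimality of $r$, it vanishes whenever one of its arguments lies in $S$.

Since $w$ is non-zero and has degree $r$, its image in $U$ is non-zero. This image is a value of $f \in Q$. Hence $(\dim S,r) \ge (d,s)$.

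Since $f \in P$, the image of $w$ lies in $\Gamma(U)$. The ideal (\ref{span}) is homogeneous, and only monomials of degree greater than $r$ are factored out in $U$. Hence $w \in \Gamma(S\langle X \rangle)$.

By Lemma \ref{alt}, $\Gamma$ contains a $(\dim S,r,s+\mu)$-alternating polynomial outside $\Delta$. But such a polynomial is also $(d,s,\mu)$-alternating. This is clear if $\dim S=d$ and $r \ge s$. If $\dim S>d$, take subsets of its $s+\mu$ small sets. We have contradicted the hypothesis on $\Delta$.
\hfill $\Box$

\section{Classification theorems.}

\begin{theorem} \label{repr}
Let $F$ be any field of characteristic zero. If a finitely generated $G$-algebra $W$ is a PI-algebra, then it has the same identities as some $G$-algebra of finite dimension over $F$.
\end{theorem}
\noindent {\bf Proof.}
Assume first that $F$ is algebraically closed. Let $W$ have $m$ generators, and put $\Gamma=\Id(W)$. By Lemma \ref{start} the hypothesis of Lemma \ref{trace} holds for some pair $(d,s)$. We use induction on this pair, for all $W$ at once.

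Lemmas \ref{trace} and \ref{split} give ideals $P$ and $Q$ with $P \cap Q \subseteq \Gamma \subseteq P$. By the modular law,
\[
P \cap (\Gamma+Q)=\Gamma+(P \cap Q)=\Gamma.
\]
If $Q$ is the empty intersection, as it is for $(d,s)=(0,0)$, then $\Gamma=P$ and we are done. Otherwise put $W'=\Fr_m/(\Fr_m \cap (\Gamma+Q))$. Since $\Id(W') \supseteq Q$, the ideal $\Id(W')$ is representable by induction.

Clearly $\Gamma \subseteq P \cap \Id(W')$. Conversely, if $f \in P \cap \Id(W')$, then all values of $f$ on $\Fr_m$ lie in $P \cap (\Gamma+Q)=\Gamma$. As $\Fr_m$ maps onto $W$, the polynomial $f$ vanishes on $W$. So $\Gamma=P \cap \Id(W')$ is representable.

For a general $F$, apply this to $W \otimes_F \overline{F}$ over the algebraic closure $\overline{F}$. By (\ref{scal}), $W$ has the same identities over $F$ as a $G$-algebra of finite dimension over $\overline{F}$. Lemma \ref{field} completes the proof.
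\hfill $\Box$

\medskip
For the trivial group this is Kemer's theorem, and for $G=\{1,*\}$ it is the theorem of \cite{Svi2}. We now obtain the classification theorem of \cite{Svi4}.

\begin{theorem} \label{class}
Let $F$ be any field of characteristic zero, and $\Gamma$ a non-zero $*$T-ideal. There is a $\mathbb{Z}_4$-graded algebra $C$ with graded involution, finite dimensional over $F$, such that $\Gamma=\Id^*(E_4(C))$. Moreover, $C$ can be chosen to be such an algebra over $F(\iota)$, where $\iota^2=-1$.
\end{theorem}
\noindent {\bf Proof.}
Suppose that $\iota \in F$. Take $W$ from Lemma \ref{super}. Theorem \ref{repr} gives a finite dimensional $C$ with $\Id(C)=\Id(W)$. By Lemma \ref{env}, $\Id^*(E_4(C))=\Id^*(E_4(W))=\Gamma$.

In general write $\Gamma=\Id^*(L)$, and apply the first case to the $*$-identities of $L \otimes_F F(\iota)$ over $F(\iota)$. By (\ref{scal}), those with coefficients in $F$ form the ideal $\Gamma$. The resulting algebra $C$ is finite dimensional over $F$, and its envelopes over $F$ and over $F(\iota)$ are the same $F$-algebra with involution.
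\hfill $\Box$

\section{Specht problem.}

\begin{theorem} \label{specht}
Over any field of characteristic zero, every $*$T-ideal is generated as a $*$T-ideal by finitely many polynomials.
\end{theorem}
\noindent {\bf Proof.}
Let $\Gamma$ be a non-zero $*$T-ideal. Let $\Gamma^+$ be the $*$T-ideal generated by the polynomials
\begin{equation} \label{plus}
f(x_1,\dots,x_i x_{n+1},\dots,x_n), \qquad 1 \le i \le n,
\end{equation}
where $f(x_1,\dots,x_n)$ runs over the multilinear elements of $\Gamma$ of all degrees. Then $\Gamma^+ \ne 0$, so $\Gamma^+=\Id^*(E_4(C))$ with $C$ as in Theorem \ref{class}. Apply (A) over $F(\iota)$ to write $C=S \oplus J$, where both summands are graded. Let $J^N=0$.

Take a multilinear $f \in \Gamma$ of degree $n \ge N$. Evaluate it at elements $a_j \otimes \gamma_j \in E_4(C)$, where each $a_j$ is homogeneous and lies in $S$ or in $J$. If all $a_j$ lie in $J$, the value is zero. If some $a_i$ lies in $S$, then $a_i \otimes \gamma_i=(a_i \otimes \gamma_i)(1_S \otimes 1)$, and $1_S \otimes 1 \in E_4(C)$ because $1_S \in C_{\bar 0}$. The value of $f$ is then a value of (\ref{plus}), so it is zero again. Thus $f \in \Gamma^+$.

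Consequences of multilinear polynomials of degree greater than $n$ have no terms of degree $n$. So $f$ follows from the polynomials (\ref{plus}) of degree at most $n$, and these follow from multilinear elements of $\Gamma$ of degree less than $n$. By induction, $\Gamma$ is generated by its multilinear elements $f(x_1,\dots,x_n)$ with $n<N$. They span a finite dimensional space.
\hfill $\Box$

\medskip
Theorem \ref{repr} also covers two related settings. Suppose that $F$ contains the necessary roots of unity. A grading by a finite abelian group together with a graded involution is then an action of the product of the dual group and $\{1,*\}$. A superinvolution $\star$ amounts to an anti-automorphism of order dividing $4$, equal to $\star$ on the even part and to $\iota\star$ on the odd part. The assumption on $F$ is removed by restricting scalars, as in Theorem \ref{class}. So finitely generated PI-algebras of both kinds have the identities of finite dimensional ones. The first statement was conjectured in \cite{Svi3}. The second was conjectured in \cite{Svi4} and belongs to the setting treated in \cite{AGK}.

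\end{document}
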